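\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Last}{\operatorname{Last}}

\title{Listing Minimal Edge Dominating Sets with Linear Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{edge dominating set} of a graph is a set of edges whose ends meet all the edges. The \emph{delay} of a listing algorithm is the longest time it spends between two outputs. Kant\'e, Limouzy, Mary, Nourine and Uno proved that the inclusion-wise minimal edge dominating sets can be listed with polynomial delay and polynomial space. We show that, in a graph with $n$ vertices and $m$ edges, they can be listed with worst-case delay $O(m)$, after $O(n+m)$ pre-processing and with $O(n)$ words of working memory. As a function of $m$ this delay is optimal, since writing one solution can take time $\Omega(m)$. The main tool is a peeling order on the leaves of a solution, under which the choices that rebuild the solution become independent of each other.
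\end{abstract}

\maketitle

\section{Introduction}

Domination is one of the central notions of graph theory. A set of vertices is \emph{dominating} if it meets every closed neighborhood, and the \emph{edge dominating sets} of a graph are the dominating sets of its line graph. This paper is about how fast the inclusion-wise minimal edge dominating sets can be listed without repetition. Throughout, $n$ and $m$ are the numbers of vertices and edges of the input graph.

Listing the minimal dominating sets of arbitrary graphs is as hard as listing the minimal transversals of hypergraphs \cite{KLMN14}. Kobayashi, Kurita and Wasa recently showed that an output-polynomial algorithm for the latter problem would contradict the Exponential Time Hypothesis \cite{KKW26}. Efficient algorithms are known for several graph classes, among them chordal \cite{chordal}, $K_t$-free \cite{BDHPR} and chordal bipartite graphs \cite{CDG}. For edge domination, incremental polynomial algorithms were found in \cite{KLMN12} and \cite{GHKV}. The preprint of the latter gives time $O(m^5N)$ for the next solution once $N$ solutions are known. Kant\'e, Limouzy, Mary, Nourine and Uno \cite{KLMNU} then obtained polynomial delay and polynomial space. Their delay is far from linear: one of their steps alone tests up to $m^3$ candidates at each solution. Another polynomial delay algorithm, which also handles weight constraints approximately, is given in \cite{KKW20}. For maximal matchings, which are special minimal edge dominating sets, Uno \cite{Uno} achieved amortized time proportional to the maximum degree. For the whole family we know of no earlier algorithm that takes linear time per solution, even on average. We give a deterministic algorithm with worst-case delay $O(m)$ and working space $O(n)$ (Theorem \ref{thm:main}).

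Our algorithm is a reverse search \cite{AF}, and it takes two ideas from \cite{KLMNU}. The first is to keep only levels of Berge's algorithm \cite{Berge} at which every partial solution can be extended. The second is to reach difficult solutions from other solutions of the same level, through a \emph{slide} that trades two edges for one. Our levels add one vertex at a time, as in \cite{TIAS}, and our other move, the \emph{cut}, is akin to the flipping operation of \cite{GHKV}. What is new is the rule that decides which move is applied, and where. With this rule the children of a partial solution can be read from the adjacency lists, and no candidate has to be tested by recomputing its parent. The rule also lets us search a whole sequence of levels for a branching in total time $O(m)$, so that we do not lose a factor $n$ for the depth.

Section \ref{sec:prelim} fixes the notation and describes partial solutions. Section \ref{sec:strategy} presents the levels and the traversal, and Section \ref{sec:children} contains the main arguments. The algorithm is assembled in Section \ref{sec:summary}, and Section \ref{sec:conclusion} states what remains open.

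\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a finite simple graph. We write $N(x)$ for the set of neighbors of $x$ and $d(x)$ for its size. For $W\subseteq V$, $E(W)$ is the set of edges with both ends in $W$. The signs $+$ and $-$ denote the addition and the removal of one element. We use a RAM with words of $O(\log n)$ bits. The graph is given by read-only adjacency lists, and \emph{space} counts the words used in addition to them. A bound on the delay also applies to the time from the end of the pre-processing to the first output, and from the last output to termination. We consider the following question.

\medskip
\noindent{\bf Question}: Can the minimal edge dominating sets of a graph be listed with delay linear in the size of the graph?
\medskip

A set $T\subseteq E$ \emph{covers} the ends of its edges, and it \emph{dominates} $W$ if it covers an end of every edge of $E(W)$. Let $tr(W)$ be the family of minimal subsets of $E$ that dominate $W$. Its members may use edges outside $E(W)$. We have $tr(\emptyset)=\{\emptyset\}$, and our task is to list $tr(V)$. A \emph{private edge} of $e\in T$ is an edge of $E(W)$ that meets $e$ and no other edge of $T$. A set that dominates $W$ is minimal exactly when each of its edges has a private edge.

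The following terms are also relative to $T$ and $W$.
\begin{itemize}
\item A vertex is \emph{exposed} if it lies in $W$ and is not covered. The exposed neighbors of a vertex are its \emph{witnesses}.
\item A \emph{pair} is an edge of $T\cap E(W)$ that meets no other edge of $T$. Each of its ends is the \emph{mate} of the other.
\item A \emph{leaf} is a vertex $\ell\in W$ that has degree one in $T$ and lies in no pair. Its edge in $T$ is denoted by $e(\ell)$.
\item A \emph{port} is a vertex of $V$ that is neither exposed nor a leaf. So a port lies outside $W$, or has degree at least two in $T$, or lies in a pair.
\item $T$ is a \emph{$W$-forest} if each of its edges is a pair or contains a leaf. A $W$-forest has at most $n$ edges.
\item If $T\in tr(W)$, a vertex is \emph{blocked} if it lies on all the private edges of some edge of $T$. Blocked vertices belong to $W$.
\end{itemize}

\begin{lemma}\label{lem:char}
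A set $T$ belongs to $tr(W)$ if and only if it is a $W$-forest, its exposed vertices are independent, and each leaf has a witness. In that case a vertex is blocked if and only if it is a leaf, or the only witness of a leaf, or the mate of a vertex that has no witness.
\end{lemma}

\begin{proof}
Domination means that the exposed vertices are independent. An edge $e\in T$ is private to itself exactly when it is a pair. Its other private edges are those that join an end of $e$, lying in $W$ and of degree one in $T$, to an exposed vertex. So the private edges of a pair $ab$ are $ab$ and the edges from $a$ and $b$ to their witnesses. Those of $e(\ell)$ are the edges from $\ell$ to its witnesses. The remaining edges of $T$ have none. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:leaf}
Let $T$ be a $W$-forest.
\begin{enumerate}
\item If $z$ is exposed and $c\in N(z)$ is a port, then $T+zc$ is a $W$-forest. Its leaves are those of $T$, the vertex $z$, and the mate of $c$ if $c$ has one. Its pairs are the pairs of $T$ that avoid $c$.
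\item If $z$ is a leaf and $e(z)=zc$, then $T-zc$ is a $W$-forest in which $c$ is a port. The only new exposed vertex is $z$, there is no new leaf, and ports remain ports.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), if $c\notin W$ or $c$ has degree at least two, then only $z$ changes status. If $cc'$ is a pair, then $z$ and $c'$ become leaves. In (2), if $c\notin W$ then only $z$ changes status. Otherwise $c$ has at least two neighbors in $T$, and all of them are leaves. Those other than $z$ remain leaves, unless there is only one, which then forms a pair with $c$.
\end{proof}

\section{Vertex Levels and Basic Strategy}\label{sec:strategy}

Until Section \ref{sec:summary} we assume that $G$ is connected and $n\geq2$, so $n=O(m)$. We name the vertices $1,\dots,n$ in the reverse order of a breadth-first search. Every $i<n$ then has a neighbor $p(i)>i$, and in particular $n-1$ and $n$ are adjacent. Let $V_i:=\{1,\dots,i\}$. Our levels will be families $tr(V_i)$, so we first describe the effect of adding one vertex.

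Let $U\subseteq V$, $v\notin U$ and $W=U+v$. For $T\in tr(U)$ define
\[
\Ext_v(T,U):=
\begin{cases}
\{T\} & \text{if $T$ dominates $W$,}\\
\{T+vw \mid w\in N(v) \text{ not blocked}\} & \text{otherwise,}
\end{cases}
\]
where ``blocked'' refers to $T$ and $U$. A set $D\in tr(W)$ is \emph{$v$-dependent} if $v$ is the only witness of one of its leaves. In that case $v$ is exposed.

\begin{lemma}\label{lem:step}
The sets $\Ext_v(T,U)$, for $T\in tr(U)$, are pairwise disjoint. Their union consists of the members of $tr(W)$ that are not $v$-dependent.
\end{lemma}

\begin{proof}
If $T$ dominates $W$, then $T\in tr(W)$. It is not $v$-dependent, because each of its edges has a private edge avoiding $v$. If $T$ does not dominate $W$, then it does not cover $v$. When $w$ is not blocked, $T+vw$ dominates $W$, the edge $vw$ cannot be dropped, and each edge of $T$ keeps a private edge. So $T+vw\in tr(W)$. This set covers $v$, is not in $tr(U)$, and determines $T$ because it has only one edge at $v$. This proves one inclusion and the disjointness.

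Conversely, let $D\in tr(W)$. If $D\in tr(U)$, then $\Ext_v(D,U)=\{D\}$. Otherwise all the private edges of some $e\in D$ contain $v$. If $v$ is exposed, then $e$ is not a pair, and $v$ is the only witness of the leaf of $e$. If $v$ is covered, then $e$ must be the only edge of $D$ at $v$, say $e=vw$. The set $T:=D-e$ dominates $U$ but not $W$, and each of its edges has a private edge avoiding $v$ and $w$. Hence $T\in tr(U)$ and $D\in\Ext_v(T,U)$.
\end{proof}

We order $\Ext_v(T,U)$ by $w$. By Lemma \ref{lem:char}, time $O(m)$ and space $O(n)$ suffice to find its first member, to find the successor of a member, and to recover $T$ from a member. For $i<n$ and $T\in tr(V_{i-1})$ the vertex $p(i)$ is not blocked. So $\Ext_i(T,V_{i-1})$ contains either $T$ or $T+ip(i)$, and we call this member the \emph{default extension} of $T$.

We will arrange the solutions in a tree and traverse it with the known technique of alternating output (see \cite{NU}). We need it in the following form.

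\begin{proposition}\label{prop:traverse}
Consider a rooted ordered tree with labeled nodes, each node being stored in $O(n)$ words. Suppose that time $O(m)$ and space $O(n)$ suffice to compute the root, and to compute the label, the parent, the first child and the next sibling of a node, or to report that there is none. Then the labels of all nodes can be listed with delay $O(m)$ and space $O(n)$.
\end{proposition}

\begin{proof}
Run a depth-first traversal that keeps only the current node, the parity of its depth, and whether it is being entered or left. Output a label on entering a node of even depth and on leaving a node of odd depth. After entering a node of odd depth, we enter a child or leave the node. After leaving a node of even depth, we enter a sibling, leave the parent, or stop. So of two consecutive steps at least one produces an output.
\end{proof}

Three obstacles remain. Lemma \ref{lem:step} gives no parent to a dependent set. The vertex $n$ has no default extension. Finally, there are about $n$ levels, so we cannot spend time $O(m)$ on each.

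\section{Computing Children}\label{sec:children}

Fix $W\subseteq V$ and $v\in W$. For an independent set $I\subseteq W$ containing $v$, define the \emph{rank} of $x\in W\setminus I$ by
\[
r(x):=
\begin{cases}
\infty & \text{if $x$ has a neighbor in $I-v$,}\\
x & \text{if $N(x)\cap I=\{v\}$,}\\
0 & \text{if $N(x)\cap I=\emptyset$.}
\end{cases}
\]
Let $Q$ be the set of vertices in the second case.

Let $D\in tr(W)$ have $I$ as its set of exposed vertices. The \emph{peeling} of $D$ is the sequence $D=D_1,\dots,D_{n+1}$ defined as follows. If $t\in Q$ and $t$ is a leaf of $D_t$, then $D_{t+1}:=D_t-e(t)$ and we say that $t$ is \emph{peeled}. Otherwise $D_{t+1}:=D_t$. The sets $I$ and $Q$ and the ranks stay fixed during this process. By Lemma \ref{lem:leaf}, each $D_t$ is a $W$-forest and the set of leaves only shrinks. Some vertex is peeled if and only if $D$ is $v$-dependent. A peeled vertex $t$ is \emph{obstructed} if it is adjacent in $G$ to a leaf of $D_{t+1}$.

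Given $I$ and a set $Z\subseteq Q$, put
\[
s(x):=\min\bigl(\{r(x)\}\cup(N(x)\cap Z)\bigr)\qquad\text{for } x\in W\setminus I.
\]
In a $W$-forest that leaves $I$ exposed, a \emph{$t$-port} is a port that either has no mate or has a mate $c'$ with $s(c')\geq t$. The next lemma is the key to the algorithm. It says that, up to the first obstruction, the peeled vertices can be put back independently of each other.

\begin{lemma}\label{lem:rebuild}
Let $1\leq y\leq n+1$, let $Z\subseteq Q$ consist of vertices smaller than $y$, and let $B$ be a $W$-forest with exposed set $I\cup Z$. For $D\subseteq E$ the following are equivalent.
\begin{enumerate}
\item[(i)] $D\in tr(W)$, its exposed set is $I$, its peeled vertices smaller than $y$ are exactly those of $Z$, none of these is obstructed, and $D_y=B$.
\item[(ii)] $Z$ is independent, every leaf $x$ of $B$ has $s(x)\geq y$, and $D=B\cup\{zf(z)\mid z\in Z\}$, where each $f(z)\in N(z)$ is a $z$-port of $B$.
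\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). We claim that $s(x)\geq t$ whenever $t\leq y$ and $x$ is a leaf of $D_t$. Such an $x$ is a leaf of all of $D_1,\dots,D_t$. Thus $r(x)>0$ by Lemma \ref{lem:char}. We cannot have $r(x)=x<t$, since $x$ would have been peeled. A neighbor $z\in Z$ of $x$ with $z<t$ would be obstructed. This proves the claim.

For $t=y$ the claim gives the condition on the leaves of $B$. For $t=x\in Z$ it shows that $x$ has no smaller neighbor in $Z$, so $Z$ is independent. Let $zf(z)$ be the edge removed with $z\in Z$. By Lemma \ref{lem:leaf}, $f(z)$ is a port of $D_{z+1}$ and hence of $B$. Suppose that it has a mate $c'$ in $B$. Then $f(z)$ has degree at least two in the $W$-forest $D_z$, so $c'$ is a leaf of $D_z$, and $s(c')\geq z$. Hence $f(z)$ is a $z$-port of $B$.

Assume (ii), and let $B^t:=B\cup\{zf(z)\mid z\in Z,\ z\geq t\}$ for $t\leq y$. We show by downward induction that $B^t$ is a $W$-forest whose leaves $x$ satisfy $s(x)\geq t$, and whose pairs are pairs of $B$. This holds for $t=y$, and the step is trivial when $t\notin Z$. Let $t\in Z$. The vertex $f(t)$ is not exposed in $B^{t+1}$. It is not a leaf of $B^{t+1}$ either, since a leaf $x$ adjacent to $t$ would have $s(x)\leq t$. So Lemma \ref{lem:leaf}(1) applies. One new leaf is $t$, and $s(t)=t$ because $Z$ is independent. The only other possible new leaf is the mate $c'$ of $f(t)$ in $B$, and $s(c')\geq t$ by assumption. This completes the induction.

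Thus $D=B^1$ is a $W$-forest with exposed set $I$ whose leaves have positive rank. By Lemma \ref{lem:char}, $D\in tr(W)$. Each $t\in Z$ is a leaf of $B^t$. A vertex $t\in Q\setminus Z$ with $t<y$ is not a leaf of $B^t=B^{t+1}$, because $s(t)\leq t$. Hence the peeling of $D$ satisfies $D_t=B^t$ for all $t\leq y$. Finally, a leaf $x$ of $B^{z+1}$ has $s(x)>z$, so it is not adjacent to $z$ when $z\in Z$. So no vertex of $Z$ is obstructed.
\end{proof}

\begin{definition}\label{def:parent}
Let $D\in tr(W)$ be $v$-dependent. We define $\pi_v(D)$ by one of two moves.
\begin{itemize}
\item \emph{Cut.} If no peeled vertex is obstructed, let $z$ be the smallest peeled vertex and put $\pi_v(D):=D_{n+1}+vz$.
\item \emph{Slide.} Otherwise, let $y$ be the smallest obstructed vertex, let $b$ be the smallest neighbor of $y$ that is a leaf of $D_{y+1}$, and put $\pi_v(D):=D-e(y)-e(b)+yb$.
\end{itemize}
We call $D$ a \emph{cut-child} or a \emph{slide-child} of $\pi_v(D)$ accordingly.
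\end{definition}

Peeling $t$ and testing whether it is obstructed take time $O(d(t))$. So $\pi_v(D)$ can be computed in time $O(m)$ and space $O(n)$.

\subsection{Dealing with Cuts}

\begin{lemma}\label{lem:cut}
The result of a cut belongs to $tr(W)$. If $P\in tr(W)$ has a cut-child, then $v$ has a mate in $P$ and this mate has no witness. The cut-children of $P$ can be ordered so that the first one, and the successor of a given one, are found in time $O(m)$ and space $O(n)$.
\end{lemma}

\begin{proof}
Suppose that $D$ is cut. Let $Z$ be its set of peeled vertices and $z=\min Z$. By Lemma \ref{lem:rebuild} with $y=n+1$, the set $Z$ is independent and every leaf of $D_{n+1}$ has a neighbor in $I-v$. Since $Z\subseteq Q$, the set $(I-v)\cup Z$ is independent. Now $\pi_v(D)$ is obtained from $D_{n+1}$ by adding the pair $vz$, and its exposed set is $(I-v)\cup(Z-z)$. So $\pi_v(D)\in tr(W)$ by Lemma \ref{lem:char}, and $z$ has no witness in it. Note that $Z$ is the set of witnesses of $v$ in $D_{n+1}$.

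Now let $P\in tr(W)$ have a pair $vz$ such that $z$ has no witness. Put $B:=P-vz$. Let $Z$ be the set of witnesses of $v$ in $B$, and let $I$ consist of the other exposed vertices of $B$. The exposed vertices of $B$ other than $v$ are independent. Hence $I$ is an independent set containing $v$, and $Z\subseteq Q$. By the first paragraph, every cut-child $D$ of $P$ has exposed set $I$, peeled set $Z$, and $D_{n+1}=B$. So there is no cut-child if $z\neq\min Z$. If $z=\min Z$, the cut-children are exactly the sets described in Lemma \ref{lem:rebuild}(ii) with $y=n+1$.

We compute $s$ and check the conditions on $Z$ and $B$ in time $O(m)$. If they hold, the allowed maps $f$ form a Cartesian product, which we order lexicographically. One scan of the adjacency lists of $Z$ finds, for each vertex of $Z$, its smallest allowed neighbor and the smallest one above its current choice. This gives the first map and the successor of a map.
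\end{proof}

\subsection{Dealing with Slides}

Let $P\in tr(W)$ have exposed set $I$, with $v\in I$. For $y\in Q$, let $Z$ be the set of vertices smaller than $y$ that are peeled from $P$, and let $s$ be the function given by $I$ and $Z$. A triple $(y,a,c)$ is \emph{admissible} for $P$ if the following hold.
\begin{enumerate}
\item[(S1)] $y$ has a mate $b$ in $P$, no vertex of $Z$ is obstructed, $s(y)\geq y$ and $s(b)\geq y$.
\item[(S2)] $a\in N(b)$ and $c\in N(y)$ are $y$-ports of $C:=P_y-yb$, and they are not mates of each other in $C$. They may be equal.
\item[(S3)] No neighbor of $y$ smaller than $b$ is a leaf of $C$ or the mate of $a$ in $C$.
\end{enumerate}

\begin{lemma}\label{lem:slide}
The result of a slide belongs to $tr(W)$ and leaves $v$ exposed. If $P\in tr(W)$ leaves $v$ exposed, then $(y,a,c)\mapsto P-yb+ba+yc$ is a bijection from its admissible triples to its slide-children.
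\end{lemma}

\begin{proof}
Suppose that $D$ slides, with $y$ and $b$ as in Definition \ref{def:parent}. Write $e(y)=yc$ and $e(b)=ba$. Let $I$ be the exposed set of $D$, and let $Z$ be its set of peeled vertices smaller than $y$. By Lemma \ref{lem:rebuild}, $Z$ is independent, the leaves $x$ of $D_y$ have $s(x)\geq y$, and $D=D_y\cup F$, where $F=\{zf(z)\mid z\in Z\}$ and each $f(z)$ is a $z$-port of $D_y$.

Put $C:=D_y-yc-ba$. By Lemma \ref{lem:leaf}(2), applied twice, $C$ is a $W$-forest with exposed set $I\cup Z\cup\{y,b\}$. So $C+yb$ is a $W$-forest with exposed set $I\cup Z$, and its leaves are leaves of $D_y$. Each $f(z)$ differs from $y$ and $b$ and is a port of $C+yb$. If it has a mate there, then this mate is either its mate in $D_y$ or a leaf of $D_y$. In both cases $f(z)$ is a $z$-port of $C+yb$. Apply Lemma \ref{lem:rebuild} to $P:=\pi_v(D)=(C+yb)\cup F$. It shows that $P\in tr(W)$ has exposed set $I$, that $Z$ is its set of peeled vertices below $y$, that none of them is obstructed, and that $P_y=C+yb$.

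Since $F$ avoids $y$ and $b$, the edge $yb$ is a pair of $P$. Both of its ends are leaves of $D_y$, so (S1) holds. By Lemma \ref{lem:leaf}(2), $a$ and $c$ are ports of $C$. If one of them has a mate in $C$, then it has degree at least two in $D_y$, so that mate is a leaf of $D_y$. Hence $a$ and $c$ are $y$-ports of $C$ and are not mates of each other, which is (S2). The leaves of $D_{y+1}=C+ba$ are those of $C$, the vertex $b$, and the mate of $a$ if there is one. So (S3) expresses the minimality of $b$. Thus $D$ is the image of an admissible triple.

Conversely, let $(y,a,c)$ be admissible for $P$. By (S1) and Lemma \ref{lem:rebuild}, $Z$ is independent, the leaves $x$ of $P_y$ have $s(x)\geq y$, and $P=P_y\cup F$, where $F=\{zf(z)\mid z\in Z\}$ and each $f(z)$ is a $z$-port of $P_y$. By (S2), $c$ is neither $b$ nor the mate of $a$, so it is still a port of $C+ba$. Two applications of Lemma \ref{lem:leaf}(1) show that $B:=C+ba+yc$ is a $W$-forest with exposed set $I\cup Z$, whose pairs are pairs of $P_y$. By (S1) and (S2), all its leaves $x$ have $s(x)\geq y$. In particular no $f(z)$ is a leaf of $B$, since it is adjacent to $z<y$. So each $f(z)$ is a $z$-port of $B$.

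By Lemma \ref{lem:rebuild}, the set $D:=B\cup F=P-yb+ba+yc$ belongs to $tr(W)$, has no obstructed vertex below $y$, and satisfies $D_y=B$. The vertex $y\in Q$ is a leaf of $B$, so it is peeled and $D_{y+1}=C+ba$. By (S3), $b$ is the smallest leaf of $D_{y+1}$ adjacent to $y$. Hence $D$ is a slide-child of $P$. Moreover $y$, $b$, $a$ and $c$ are recovered from $D$ as in the first paragraph, so the map is injective.
\end{proof}

The \emph{table} of a set $P\in tr(W)$ stores five numbers for each vertex $x\in V$: the number and the sum of its neighbors in $P$, the number and the sum of its witnesses, and the number of leaves whose only witness is $x$. The sums identify a unique neighbor and a unique witness. The table takes $O(n)$ words and is computed in time $O(m)$. It tells in constant time whether a vertex is exposed, a leaf, or in a pair, and who its mate is. It also gives the rank when $v$ is exposed and, by Lemma \ref{lem:char}, whether a vertex is blocked.

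\begin{lemma}\label{lem:slidetime}
Let $P\in tr(W)$ leave $v$ exposed.
\begin{enumerate}
\item The slide-children of $P$ can be ordered so that the first one, and the successor of a given one, are found in time $O(m)$ and space $O(n)$.
\item If $P$ is not $v$-dependent and its table is given, we can decide whether it has a slide-child in time $O\bigl(d(v)+\sum(d(y)+d(b))\bigr)$. The sum is over the vertices $y\in Q$ that have a mate $b$ in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the admissible triples lexicographically. Run the peeling of $P$, keeping the degrees, the neighbor sums and the function $s$ up to date, and stop at the first obstructed vertex. Peeling $z$ costs $O(d(z))$.

When the peeling reaches a vertex $y$ satisfying (S1), mark $N(y)$ and scan $N(y)$ and $N(b)$, treating $y$ and $b$ as exposed. Skip $y$ if one of its neighbors below $b$ is a leaf. Otherwise list the $y$-ports $c\in N(y)$, and list the $y$-ports $a\in N(b)$ that have no marked mate smaller than $b$. The only remaining condition is that $c$ is not the mate of $a$. It excludes at most one $c$ for each $a$, so we can tell in constant time whether a given $a$ has an allowed $c$. By taking minima over the two lists, we find the first allowed $(a,c)$, or the first one after a given one, in time $O(d(y)+d(b))$. The marks are erased within the same time. Pairs are disjoint, so the total time is $O(m)$. This proves (1).

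In (2) nothing is peeled, so $P_y=P$ and $s=r$ for every $y$. We find $Q$ by scanning $N(v)$, and apply the same test to its vertices in any order, reading all the data from the table.
\end{proof}

\subsection{Dealing with the Last Edge}

In this subsection $u:=n-1$, $v:=n$ and $U:=V_{n-2}$. We add $u$ and $v$ in one step. For $T\in tr(U)$, let $\Last(T)$ consist of
\begin{enumerate}
\item[(L1)] the members of $\Ext_u(T,U)$ that dominate $V$ and do not cover $v$;
\item[(L2)] the members of $\Ext_v(T,U)$ that dominate $V$ and do not cover $u$;
\item[(L3)] the members of $\Ext_v(T',U+u)$ that cover both $u$ and $v$, where $T'$ ranges over $\Ext_u(T,U)$.
\end{enumerate}

\begin{lemma}\label{lem:last}
The sets $\Last(T)$ are non-empty and partition the members of $tr(V)$ that are neither $u$-dependent nor $v$-dependent. Each of them can be ordered so that time $O(m)$ and space $O(n)$ suffice to find its first member, to find the successor of a member, and to recover $T$ from a member.
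\end{lemma}

\begin{proof}
Since $uv$ is an edge, every set that dominates $V$ covers $u$ or $v$. By Lemma \ref{lem:step}, the sets in (L1)--(L3) belong to $tr(V)$ and are dependent on neither vertex.

Conversely, let $D\in tr(V)$ be dependent on neither vertex. If $v$ is exposed, then $D\in tr(U+u)$ by Lemma \ref{lem:step}. As $D$ covers $u$, it lies in $\Ext_u(T,U)$ for exactly one $T$. The case where $u$ is exposed is symmetric. If both are covered, then $D\in\Ext_v(T',U+u)$ for exactly one $T'\in tr(U+u)$. Either $T'$ covers $u$, or $D=T'+vu$ and $u$ is not blocked for $T'$. In both cases $T'$ is not $u$-dependent, so it lies in $\Ext_u(T,U)$ for exactly one $T$. This also recovers $T$ in time $O(m)$.

If $T$ dominates $V$, then $T\in\Last(T)$. Otherwise $T+uv$ occurs in (L3). Indeed, if $T$ does not dominate $U+u$, take $T'=T+uv$. If it does, take $T'=T$; here $u$ is not blocked, because each edge of $T$ has a private edge in $E(U)$.

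We list (L1), (L2) and (L3) in turn, each in the order inherited from the sets $\Ext$, with (L3) ordered first by $T'$. A set $T+uw\in\Ext_u(T,U)$ belongs to (L1) exactly when it does not cover $v$ and every neighbor of $v$ not covered by $T$ is $u$ or $w$. After one scan of $N(v)$ this is a constant time test. The same holds for (L2). In (L3), each single $T'$ can be handled in time $O(m)$. It remains to treat the case where $T$ does not dominate $U+u$, and to find in total time $O(m)$ all $w$ for which $T'=T+uw$ contributes to (L3).

Such a $T'$ contributes if and only if it covers $v$, or $v$ has both a witness and an unblocked neighbor with respect to $T'$ and $U+u$. Only the existence of an unblocked neighbor needs an argument. For $e\in T$, let $F_e$ be the set of private edges of $e$ with respect to $T$ and $U$. With respect to $T'$ and $U+u$, the private edges of $e$ are the edges of $F_e$ that avoid $w$. The private edges of $uw$ are the edges from $u$ to its witnesses in $T$. They form a set $F_0$ that does not depend on $w$.

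Let $L$ be the set of neighbors of $v$ that are not blocked for $T$ and $U$ and do not lie on all the edges of $F_0$. Call a set of two vertices \emph{bad} if it is a minimal vertex cover of some $F_e$. Since $w$ is not blocked for $T$, a neighbor $w'$ of $v$ is unblocked for $T'$ exactly when $w'\in L$ and $\{w,w'\}$ is not bad. Each $F_e$ gives at most four bad sets. They are found by branching twice on the ends of an uncovered edge, which takes a constant number of scans of the adjacency lists of the ends of $e$ that have degree one in $T$. So there are at most $4n$ bad sets, and they are found in time $O(m)$. We remove repetitions by radix sort and count, for each $w$, the vertices $w'\in L$ such that $\{w,w'\}$ is bad. Then $v$ has an unblocked neighbor for $T+uw$ exactly when this count is less than $|L|$.
\end{proof}

\subsection{Dealing with Long Chains}

The \emph{nodes} are the couples $(D,i)$ with $i\in\{0,\dots,n-2\}\cup\{n\}$ and $D\in tr(V_i)$; we call $i$ the \emph{level}. The root is $(\emptyset,0)$. The other nodes have the following parents.
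\begin{itemize}
\item Let $1\leq i\leq n-2$. If $D$ is $i$-dependent, the parent is $(\pi_i(D),i)$. Otherwise it is $(T,i-1)$, where $D\in\Ext_i(T,V_{i-1})$.
\item Let $i=n$. If $D$ is $v$-dependent for some $v\in\{n-1,n\}$, then $v$ is unique and the parent is $(\pi_v(D),n)$. Otherwise it is $(T,n-2)$, where $D\in\Last(T)$.
\end{itemize}
A slide reduces the number of edges. A cut either reduces it, or keeps it and reduces the number of exposed vertices. Hence this relation is a tree. We order the children of a node by concatenating the orders given after Lemma \ref{lem:step} and in Lemmas \ref{lem:cut}, \ref{lem:slidetime} and \ref{lem:last}. The parent, the first child and the next sibling of a node are then computed in time $O(m)$ and space $O(n)$. We call these the \emph{node operations}.

Each node below level $n$ has one \emph{default child} on the next level. It is given by the default extension or, for a node $(T,n-2)$, by the first member of $\Last(T)$. The arcs to default children split the nodes into paths, which we call \emph{chains}. Each chain ends at level $n$, and each node of level $n$ ends exactly one chain. We label a chain by the member of $tr(V)$ at its end, and we store it as its first node.

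Contracting the chains gives a tree $\mathcal T$ in which every minimal edge dominating set is the label of exactly one chain. The children of a chain correspond to the non-default children of its nodes. We order them by the level of their parent, and then by the order of the children of that parent.

\begin{proposition}\label{prop:chains}
The label, the parent, the first child and the next sibling of a chain in $\mathcal T$ can be computed in time $O(m)$ and space $O(n)$.
\end{proposition}

\begin{proof}
We first show how to walk along a chain. Let $1\leq i\leq n-2$. By Lemma \ref{lem:step} and the description of private edges in the proof of Lemma \ref{lem:char}, a node $(D,i)$ is a default child exactly in the following cases:
\begin{enumerate}
\item[(a)] $i$ is exposed and is not the only witness of a leaf;
\item[(b)] $i$ has degree at least two in $D$, or has a mate that has a witness;
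\item[(c)] $ip(i)$ is the only edge of $D$ at $i$.
\end{enumerate}
Its parent is $(D,i-1)$ in cases (a) and (b), and $(D-ip(i),i-1)$ in case (c). The table decides between these cases in constant time.

When we cross this arc in either direction, no vertex other than $i$ becomes or ceases to be exposed. Degrees, witnesses and the property of being a leaf change only in $N(i)+i$. Each of these vertices contributes to at most one of the counters of leaves with a single witness. So the table is updated in time $O(d(i))$. The arc between levels $n-2$ and $n$ is recognized and crossed in time $O(m)$ by Lemma \ref{lem:last}. Thus we can walk from any node to either end of its chain in time $O(m)$. This gives the label of a chain. It also gives its parent: take the parent of its first node and walk up.

Next we search a chain, from a given node downwards, for the first node that has a non-default child. We use node operations at the starting node and at levels $n-2$ and $n$. Every other node $(P,i)$ that we meet is a default child with $1\leq i\leq n-3$, and we test it with its table as follows.

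It has a non-default child at level $i+1$ if and only if $i+1$ is not covered, has a witness, and has an unblocked neighbor other than $p(i+1)$. This is checked in time $O(d(i+1))$. It has no cut-child by Lemma \ref{lem:cut}, since in none of the cases (a)--(c) does $i$ have a mate without a witness. It can have a slide-child only in case (a), and then we use Lemma \ref{lem:slidetime}(2) with $v=i$. This costs $O(d(i))$, plus $O(d(y)+d(b))$ for each vertex $y$ that has a mate $b$ and whose only witness is $i$.

We sum these costs along the chain. The edge $jp(j)$ avoids $V_{j-1}$. So, down to level $n-2$, exposed vertices stay exposed and pairs stay pairs. If a vertex plays the role of $y$ at level $i$, then $i$ remains one of its witnesses, and it never plays this role again. Since mates do not change, each vertex also plays the role of $b$ at most once. The whole search therefore takes time $O(\sum_x d(x))=O(m)$.

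To find the first child of a chain, run this search from its first node, and take the first non-default child of the node found. To find the next sibling of a chain, look for the next non-default sibling of its first node. If there is none, and the parent of that node is not at level $n$, run the search from the default child of that parent. Each case uses at most one search and a constant number of node operations. Only a constant number of nodes and arrays of length $O(n)$ are stored.
\end{proof}

\section{Summary}\label{sec:summary}

For a connected graph the algorithm is made of the following parts.
\begin{itemize}
\item A breadth-first search numbers the vertices and provides the neighbors $p(i)$.
\item The sets that are not dependent come from the previous level (Lemmas \ref{lem:step} and \ref{lem:last}).
\item The dependent sets come from their own level, as cut-children or slide-children (Lemmas \ref{lem:cut}, \ref{lem:slide} and \ref{lem:slidetime}).
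\item The chains are contracted, and the resulting tree is traversed with alternating output (Propositions \ref{prop:chains} and \ref{prop:traverse}).
\end{itemize}

\begin{theorem}\label{thm:main}
The minimal edge dominating sets of a graph with $n$ vertices and $m\geq1$ edges can be listed without repetition with delay $O(m)$ and working space $O(n)$, after $O(n+m)$ pre-processing time.
\end{theorem}

\begin{proof}
For a connected graph, apply Proposition \ref{prop:traverse} to $\mathcal T$, using Proposition \ref{prop:chains}. In general, the pre-processing discards the isolated vertices and numbers each remaining component separately. A solution is a union of solutions, one for each component. We keep one traversal for each component and advance them like the digits of a counter: when one is exhausted, we restart it and advance the next. Between two outputs, each traversal is advanced at most once and restarted at most once. This costs time linear in the number of edges of its component. Summing over the components gives delay $O(m)$ and space $O(n)$.
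\end{proof}

No algorithm that writes each solution in full has delay $o(m)$ on all graphs, because every edge dominating set of a path with $m$ edges has at least $m/3$ edges. Given a line graph $H$, a graph whose line graph is $H$ can be computed in linear time \cite{Rous}. Its edges are the vertices of $H$, so we also obtain the following.

\begin{corollary}
After linear pre-processing, the minimal dominating sets of a line graph $H$ can be listed with delay $O(|V(H)|)$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

We have reduced the delay for listing minimal edge dominating sets from polynomial to linear, with working space linear in the number of vertices. The NP-complete extension problem identified in \cite{KLMNU} comes from conflicts between the two ends of an isolated edge of a partial solution. In Lemma \ref{lem:rebuild} the peeling order settles all these conflicts in advance, and the solutions that this leaves out are reached by slides that can be reversed locally.

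The delay is optimal as a function of $m$. A solution has fewer than $n$ edges, however, so there may still be room for improvement on dense graphs. We do not know whether delay $O(n)$ is possible for all graphs.

\end{document}
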